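# Short Proofs for Quantum Symmetric, Exterior, and Clifford Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main theorems of Tucker-Simmons's thesis [Tuc13]. The first states that, for transcendental $q>0$, quantum symmetric and exterior algebras are universal commutative algebras in a coboundary category. We prove it by observing that the natural map to the opposite algebra is an involution congruent to the identity modulo $q-1$. The second compares the quantum symmetric and exterior cubes. We obtain it from inclusion–exclusion and Sylvester's law of inertia, and remove the transcendence hypothesis. The third is the factorization of the quantum Clifford algebra, whose key step we deduce from the triangular form of the braiding.

## 1 Introduction

This section describes the results and their history. Section 2 collects the textbook facts that we use. Sections 3, 4, and 5 then prove one theorem each.

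### 1.1 Motivation

Berenstein and Zwicknagl [BZ08] attach quadratic algebras $S_q(V)$ and $\Lambda_q(V)$ to each finite-dimensional $U_q(\mathfrak g)$-module $V$. These are usually smaller than their classical counterparts, so one wants to know which classical properties survive. The thesis [Tuc13] establishes three:

- they are the universal commutative algebras generated by $V$ (§3.4.2 there, Theorem 3.4 here);
- their cubic components lose the same simple constituents (§3.6.4 there, Theorem 4.2 here);
- in the cominuscule case, creation and annihilation operators factorize $\operatorname{End}\Lambda_q(V)$ (§4.1.3 there, Theorem 5.3 here).

The thesis calls each of these a main result, so we prove all three. Its remaining theorem, on the square of the Dolbeault–Dirac operator, is already obtained there as an immediate corollary, and we do not revisit it.

### 1.2 Technical tools

The original proof of commutativity uses canonical bases to realize the modules for all $q$ on one vector space. It then proves continuity and rationality of the commutors, runs an induction in the cactus group, and takes a limit of eigenvectors. We work at a single value of $q$ and use the opposite algebra, a polynomial identity, and Nakayama's lemma.

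The original proof for the cubes adds to that machinery a spectral analysis of the cactus group on three factors. Ours is linear algebra and is independent of Section 3.

For the Clifford algebra, the main work is to show that $\Lambda_q(V)$ is Frobenius. The thesis uses quantum Schubert cells, the Levendorskii–Soibelman relations, Koszul duality for semigroup filtrations, and an extension of a theorem of Bongale. We show directly that the matrix of the multiplication pairing is triangular. Both proofs quote the earlier flatness theorem for these algebras.

### 1.3 Previous work

The closest proofs are those of [Tuc13], published in [CT14] for the first two theorems and in [KT15] for the third. We use no lemma from these works, but retain two of their ideas. One is to compare an order-reversing involution with its value at $q=1$. The other is to deduce the Clifford factorization from the Frobenius property by induction on degree.

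Reduction modulo $q-1$ is a standard device, applied to these algebras in [BZ08]. The count in Theorem 4.2 is an equivariant form of the usual degree-three identity for quadratic algebras; compare [PP05, Ch. 2] and [BZ08, Lemma 2.30]. Heckenberger and Kolb [HK06, Propositions 3.6, 3.7] showed that the cominuscule exterior algebras are $q$-anticommutative up to a filtration, and Proposition 5.2 uses a numerical version of this idea. The Casimir identity in Lemma 5.1 goes back to Kostant [Kos61].

## 2 Background and notation

### 2.1 Modules and braidings

Let $\mathfrak g$ be a complex semisimple Lie algebra with weight lattice $\mathcal P$, and let $q>0$, $q\ne1$. We follow [Jan96] for $U_q(\mathfrak g)$ and its generators $E_i,F_i,K_\lambda$. Write $\mathcal O_q$ for the category of finite-dimensional Type 1 modules. It is semisimple, and its simple objects $V(\lambda)$ have the classical characters. Characters therefore identify its Grothendieck ring with the classical one, $K(\mathfrak g)$.

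Every module has an inner product invariant under the compact real form, and its weight spaces are orthogonal. Tensor products carry the product inner product. We need three facts about the braiding $R_{XY}:X\otimes Y\to Y\otimes X$.

**(R1)** [KS97, §8.3.3, with the opposite coproduct.] Let $\tau$ be the flip, and set $B(v\otimes w)=q^{(\operatorname{wt}v,\operatorname{wt}w)}v\otimes w$. Then
$$
R=\tau B\prod_{\beta>0}\ \sum_{k\ge0}\frac{(1-q_\beta^{-2})^k\,q_\beta^{k(k+1)/2}}{[k]_{q_\beta}!}\,F_\beta^k\otimes E_\beta^k,
$$
where $q_\beta=q^{(\beta,\beta)/2}$ and the positive roots are suitably ordered. The root vectors $E_\beta,F_\beta$ have weights $\pm\beta$. They are polynomials in the generators, with coefficients in the ring generated by $q^{\pm1}$ and the inverses of quantum factorials.

**(R2)** [NT13, Ch. 2.] The adjoint of $R_{XY}$ is $R_{YX}$.

**(R3)** [KS97, Ch. 8, Proposition 22.] Put $C(\lambda)=(\lambda,\lambda+2\rho)$. On a summand $V(\mu)$ of $V(\lambda)\otimes V(\lambda')$, the double braiding is the scalar $q^{C(\mu)-C(\lambda)-C(\lambda')}$.

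For a weight vector $v$, let $h(v)$ be the sum of the coordinates of $\operatorname{wt}v$ in the basis of simple roots. By (R1),
$$
R(v\otimes w)=q^{(\operatorname{wt}v,\operatorname{wt}w)}\,w\otimes v+\sum w'\otimes v', \tag{1}
$$
where each term of the sum has $h(w')=h(w)+d$ and $h(v')=h(v)-d$ for some $d>0$.

### 2.2 The commutor

The *commutor* is $\sigma_{XY}=R_{XY}(R_{YX}R_{XY})^{-1/2}$. It is a coboundary structure [Dri89, §3]. That is, it is a natural module map, it is the identity when one factor is $\mathbb C$, and
$$
\sigma_{YX}\sigma_{XY}=1,\qquad
\sigma_{Y\otimes X,Z}(\sigma_{XY}\otimes1)=\sigma_{X,Z\otimes Y}(1\otimes\sigma_{YZ}). \tag{2}
$$
It extends to the category $\mathcal O_q^{\rm int}$ of arbitrary direct sums of the $V(\lambda)$. The category $\mathcal{SO}_q^{\rm int}$ of $\mathbb Z/2$-graded objects is also a coboundary category, with commutor $(-1)^{ij}\sigma$ on components of parities $i,j$.

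### 2.3 The algebras

For $V\in\mathcal O_q$, let $\sigma_i$ be $\sigma_{VV}$ acting in positions $i,i+1$ of $V^{\otimes n}$. Define
$$
S_q^nV=\bigcap_i\ker(\sigma_i-1),\qquad \Lambda_q^nV=\bigcap_i\ker(\sigma_i+1),
$$
$$
S_q(V)=T(V)/\langle\Lambda_q^2V\rangle,\qquad \Lambda_q(V)=T(V)/\langle S_q^2V\rangle .
$$
By (R2), $S_q^2V$ and $\Lambda_q^2V$ are the positive and negative spectral subspaces of the self-adjoint operator $R_{VV}$. In particular they are orthogonal complements.

## 3 Commutativity and universality

In §3.1 we show that the commutor is congruent to the flip. In §3.2 we construct an involution that measures the failure of commutativity, and in §3.3 we show that it is trivial. Throughout, $q$ is transcendental and $V\in\mathcal O_q$ is nonzero.

### 3.1 Reduction of the commutor

Choose a positive integer $\ell$ with $\ell(\mathcal P,\mathcal P)\subseteq2\mathbb Z$, and put $t=q^{1/\ell}$. Since $t$ is transcendental,
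$$
\mathcal Z=\{f(t)/g(t)\mid f,g\in\mathbb Q[z],\ g(1)\ne0\}\subseteq\mathbb C
$$
is a local principal ideal domain with maximal ideal $\mathfrak m=(t-1)$. Quantum factorials are units in $\mathcal Z$. For matrices, $P\equiv Q$ means that both have entries in $\mathcal Z$ and that they agree modulo $\mathfrak m$.

**3.1 Lemma.** *There is a basis of $V$ such that, in the product bases, $R_{XY}\equiv\tau$ for all tensor powers $X,Y$ of $V$.*

*Proof.* Decompose $V$ into simple modules and choose a highest weight vector $v$ in each. Let $L$ be the $\mathcal Z$-span of all the vectors $F_{i_1}\cdots F_{i_k}v$. Its weight components are finitely generated and torsion-free, hence free. The simple modules are obtained from those over $\mathbb Q(t)$ by extension of scalars [Jan96, Theorem 5.15], so a weight basis of $L$ is a $\mathbb C$-basis of $V$.

Clearly $F_i$ and $K_\lambda$ preserve $L$. So does $E_i$, because $[E_i,F_j]$ acts on weight vectors by quantum integers. Hence the generators, and with them the root vectors, preserve all tensor powers of $L$. In (R1) we now have $B\equiv1$, and each term with $k>0$ is $\equiv0$. ∎

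Fix this basis and its $\mathcal Z$-span $L$.

**3.2 Lemma.** *We have $\sigma_{XY}\equiv\tau$ for all tensor powers $X,Y$ of $V$.*

*Proof.* Put $D=(R_{YX}R_{XY})^{1/2}$. By Lemma 3.1 we have $D^2\equiv1$, and it suffices to prove $D^{-1}\equiv1$.

By (R3), the eigenvalues of $D$ are integer powers of $t$. Its characteristic polynomial $f$ therefore lies in $\mathcal Z[z]$ and is congruent to $(z-1)^n$, where $n=\dim X\otimes Y$. Separate its even and odd parts:
$$
f(z)=f_0(z^2)-zf_1(z^2).
$$
Evaluating at $z=\pm1$ gives $f_0(1)\equiv f_1(1)\equiv(-2)^n/2$. Thus $f_0(D^2)$ and $f_1(D^2)$ are congruent to the same invertible scalar. Since $f(D)=0$, we get $D^{-1}=f_1(D^2)f_0(D^2)^{-1}\equiv1$. ∎

### 3.2 The opposite algebra

We treat both algebras at once. In the symmetric case, let $\varepsilon=1$ and $\mathcal C=\mathcal O_q^{\rm int}$. In the exterior case, let $\varepsilon=-1$ and $\mathcal C=\mathcal{SO}_q^{\rm int}$, with $V$ odd. Write $c$ for the commutor of $\mathcal C$, so that $c=\varepsilon^{rs}\sigma$ on $V^{\otimes r}\otimes V^{\otimes s}$. In either case our algebra is
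$$
A=T(V)/\langle\operatorname{im}(1-c_{VV})\rangle .
$$
Let $m$ be its multiplication and put $m'=m\,c_{AA}$. An algebra in $\mathcal C$ is called *commutative* if these two maps agree.

**3.3 Lemma.** *The product $m'$ is associative and unital. The identity of $V$ extends to a graded algebra morphism $\theta:(A,m)\to(A,m')$ in $\mathcal C$, and $\theta^2=1$.*

*Proof.* Naturality of $c$ gives
$$
m'(m'\otimes1)=m(1\otimes m)\,c_{A\otimes A,A}(c_{AA}\otimes1),
$$
$$
m'(1\otimes m')=m(m\otimes1)\,c_{A,A\otimes A}(1\otimes c_{AA}).
$$
These agree by (2) and associativity of $m$. The unit of $m$ is a unit for $m'$.

The relations of $A$ say that $m'=m$ on $V\otimes V$. So $V$ satisfies the same relations in $(A,m')$, and $\theta$ exists. From $\theta m=mc(\theta\otimes\theta)$, naturality, and $c^2=1$, we get
$$
\theta^2m=mc(\theta\otimes\theta)\,c(\theta\otimes\theta)=m(\theta^2\otimes\theta^2).
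$$
Thus $\theta^2$ is an algebra endomorphism of $A$ fixing the generators. ∎

### 3.3 The universal property

**3.4 Theorem.** *Let $q>0$ be transcendental and $V\in\mathcal O_q$.*

*(a) The algebra $S_q(V)$ is commutative in $\mathcal O_q^{\rm int}$. Every morphism from $V$ to a commutative algebra in that category extends uniquely to an algebra morphism from $S_q(V)$.*

*(b) The same holds for $\Lambda_q(V)$ in $\mathcal{SO}_q^{\rm int}$, with $V$ odd.*

*Proof.* Let $M_n$ be the image of $L^{\otimes n}$ in $A_n$. It is a finitely generated $\mathcal Z$-module that spans $A_n$. Write $a*b=m'(a\otimes b)$. By Lemma 3.2 and naturality, for $a\in M_r$ and $b\in M_s$ we have
$$
a*b\equiv\varepsilon^{rs}\,ba\pmod{\mathfrak mM_{r+s}}.
$$
In particular $xy=x*y\equiv\varepsilon yx$ for $x,y\in L$. Exchanging letters one pair at a time gives $\varepsilon^{rs}ba\equiv ab$, and hence $a*b\equiv ab$. Therefore, for $x_1,\dots,x_n\in L$,
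$$
\theta(x_1\cdots x_n)=x_1*\cdots*x_n\equiv x_1\cdots x_n\pmod{\mathfrak mM_n}.
$$
So the idempotent $p=(1-\theta)/2$ maps $M_n$ into $\mathfrak mM_n$. Then $pM_n=p^2M_n\subseteq\mathfrak m\,pM_n$, and Nakayama's lemma gives $pM_n=0$. Thus $\theta=1$, which means that $m=m'$.

Now let $(E,m_E)$ be commutative and let $f:V\to E$ be a morphism. Then
$$
m_E(f\otimes f)(1-c_{VV})=m_E(1-c_{EE})(f\otimes f)=0,
$$
so the extension of $f$ to $T(V)$ descends to $A$. It is unique because $V$ generates $A$. ∎

## 4 The symmetric and exterior cubes

Here $q>0$, $q\neq 1$, need not be transcendental. We first identify the squares and then deduce the result for the cubes. The symbols $S^nV$ and $\Lambda^nV$ refer to the $\mathfrak g$-module with the same character as $V$.

**4.1 Lemma.** *We have $[S_q^2V]=[S^2V]$ and $[\Lambda_q^2V]=[\Lambda^2V]$ in $K(\mathfrak g)$.*

*Proof.* It suffices to show that $R=R_{VV}$ and $\tau$ have the same signature on each weight space of $V\otimes V$.

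For $z>0$, define a positive operator by $G_z(v\otimes w)=z^{h(v)-h(w)}v\otimes w$. Replacing $R$ by $G_zRG_z$ fixes the first term of (1) and multiplies each other term by $z^{2d}$. Hence $G_zRG_z\to\tau B$ as $z\to0$.

By Sylvester's law of inertia, $G_zRG_z$ has the signature of $R$ on each weight space. So does the limit $\tau B$, because it is invertible. Finally, $B$ is positive and commutes with $\tau$, so $\tau B$ has the signature of $\tau$. ∎

**4.2 Theorem.** *For every $V\in\mathcal O_q$, we have*
$$
[S_q^3V]-[\Lambda_q^3V]=[S^3V]-[\Lambda^3V]\quad\text{in }K(\mathfrak g).
$$

*Proof.* Put $X=S_q^2V\otimes V$ and $Y=V\otimes S_q^2V$. Then $X\cap Y=S_q^3V$ and $(X+Y)^\perp=X^\perp\cap Y^\perp=\Lambda_q^3V$. Therefore
$$
[S_q^3V]-[\Lambda_q^3V]=[X\cap Y]+[X+Y]-[V]^3=2[S_q^2V][V]-[V]^3 .
$$
The same computation holds classically, and Lemma 4.1 identifies the right-hand sides. ∎

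**4.3 Remark.** Taking dimensions gives $\dim S_q^3V-\dim\Lambda_q^3V=(\dim V)^2$, the identity of [BZ08, Conjecture 2.26]. The thesis asks whether transcendence can be dropped from Theorems 3.4 and 4.2. We have answered this for the latter only.

## 5 The quantum Clifford algebra

We set up the statement in §5.1, prove the Frobenius property in §5.2, and deduce the factorization in §5.3. Again $q>0$, $q\ne1$, is arbitrary.

### 5.1 Setup

Let $\mathfrak g$ be simple, and let $\mathfrak g=\mathfrak u_-\oplus\mathfrak l\oplus\mathfrak u_+$ be the decomposition given by a cominuscule parabolic. Thus $\mathfrak u_\pm$ are abelian, $[\mathfrak u_+,\mathfrak u_-]\subseteq\mathfrak l$, and $\mathfrak u_\pm$ are simple $\mathfrak l$-modules, dual under the invariant form of $\mathfrak g$. Put $N=\dim\mathfrak u_\pm$.

We also write $\mathfrak u_\pm$ for the corresponding $U_q(\mathfrak l)$-modules, and set $A^\pm=\Lambda_q(\mathfrak u_\pm)$. Section 2 and Lemma 4.1 apply to $U_q(\mathfrak l)$, using the roots of $\mathfrak l$ and the form of $\mathfrak g$. The center only contributes a positive scalar factor to the braiding of simple modules.

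The algebras $A^\pm$ have Hilbert series $(1+z)^N$ [HK06, Proposition 3.6]; see also [Zwi09]. Of this we use only that
$$
A_N^\pm\ne0. \tag{3}
$$

Extend the invariant pairing $\mathfrak u_-\otimes\mathfrak u_+\to\mathbb C$ to tensor powers by
$$
\langle y_k\otimes\cdots\otimes y_1,\ x_1\otimes\cdots\otimes x_k\rangle=\prod_i\langle y_i,x_i\rangle .
$$
The braidings of dual modules are mutual transposes, and hence so are their commutors. The annihilator of $\Lambda_q^k\mathfrak u_+$ is therefore the degree $k$ part of the ideal defining $A^-$. Its orthogonal complement is the degree $k$ part of the ideal defining $A^+$, so $\Lambda_q^k\mathfrak u_+\cong A_k^+$. We obtain a nondegenerate invariant graded pairing $A^-\otimes A^+\to\mathbb C$.

The *creation* and *annihilation operators* on $A^+$ are defined by
$$
\gamma_+(x)a=xa,\qquad\langle w,\gamma_-(y)a\rangle=\langle wy,a\rangle\qquad(x,a\in A^+,\ \ w,y\in A^-).
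$$

### 5.2 The Frobenius property

Let $V$ be $\mathfrak u_+$ or $\mathfrak u_-$, and put $A=\Lambda_q(V)$.

**5.1 Lemma.** *The braiding acts as $-1$ on $\Lambda_q^2V$. Hence the image of $R_{VV}+1$ vanishes in $A$.*

*Proof.* We first work classically. Let $\Omega=\sum e_i\otimes e^i$ for dual bases of $\mathfrak l$. For $x,y\in V$ and $a,b$ in the opposite nilradical,
$$
\sum_i([e_i,x],a)\,([e^i,y],b)=([x,a],[y,b])=-([y,[x,a]],b).
$$
This is symmetric in $x,y$ because $[x,y]=0$, so $\Omega$ kills $\Lambda^2V$. If $V=V(\lambda)$, then $2\Omega$ acts on a summand $V(\mu)$ of $V\otimes V$ as $C(\mu)-2C(\lambda)$. This number therefore vanishes for every constituent of $\Lambda^2V$.

By Lemma 4.1 and (R3), $R_{VV}^2=1$ on $\Lambda_q^2V$. As $R_{VV}$ is negative there, it equals $-1$. Consequently the image of $R_{VV}+1$ lies in $S_q^2V$. ∎

**5.2 Proposition.** *We have $A_k=0$ for $k>N$ and $\dim A_N=1$. For $0\le k\le N$, multiplication $A_k\times A_{N-k}\to A_N$ is a perfect pairing.*

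*Proof.* Choose a weight basis $x_1,\dots,x_N$ with $h_i=h(x_i)$ nondecreasing. Define the *cost* of a word $x_{i_1}\cdots x_{i_k}$ to be $h_{i_1}^2+\dots+h_{i_k}^2$. For $J\subseteq\{1,\dots,N\}$, let $x_J$ be the increasing word with index set $J$.

If $i\le j$ and $d>0$, then $(h_j+d)^2+(h_i-d)^2>h_i^2+h_j^2$. So by Lemma 5.1 and (1), the element
$$
x_ix_j+q^{(\operatorname{wt}x_i,\operatorname{wt}x_j)}x_jx_i\qquad(i\le j)
$$
is a combination of costlier words. Modulo costlier words of the same length, we may thus exchange adjacent letters up to a nonzero scalar, and squares of letters vanish. Hence, modulo such words:

1. a word with distinct letters is a nonzero multiple of its increasing rearrangement;
2. a word with a repeated letter is zero.

By descending induction on cost, each word is a combination of words $x_J$ of the same length and at least the same cost. It follows that $A_k=0$ for $k>N$, that $\omega=x_1\cdots x_N$ spans $A_N$, and that words of length $N$ costlier than $\omega$ vanish. By (3), $\omega\ne0$.

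Suppose that $|I|=|J|=k$ and that $x_I$ costs at least as much as $x_J$. Then $x_Ix_{J^c}$ costs at least as much as $\omega$, so statements 1 and 2 apply to it without error terms. It is a nonzero multiple of $\omega$ if $I=J$, and zero otherwise.

When the subsets are ordered by cost, the matrix $(x_Ix_{J^c})$ is therefore triangular with nonzero diagonal. Since the $x_I$ span $A_k$ and the $x_{J^c}$ span $A_{N-k}$, the pairing is perfect. ∎

### 5.3 Factorization

**5.3 Theorem.** *The map*
$$
\gamma:\Lambda_q(\mathfrak u_-)\otimes\Lambda_q(\mathfrak u_+)\to\operatorname{End}\Lambda_q(\mathfrak u_+),\qquad y\otimes x\mapsto\gamma_-(y)\gamma_+(x),
$$
*is an isomorphism of $U_q(\mathfrak l)$-modules.*

*Proof.* The map $\gamma$ is obtained by duality from the invariant form $w\otimes y\otimes x\otimes a\mapsto\langle wy,xa\rangle$, so it is a module map. Its source and target have equal dimension, so it suffices to prove surjectivity.

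Let $\omega$ span $A_N^+$. Proposition 5.2 for $A^-$ shows that $y\mapsto\gamma_-(y)\omega$ is injective, hence a bijection $A^-\to A^+$.

For $x\in A^+_{N-k}$, define $\varphi_x\in(A_k^+)^*$ by $xa=\varphi_x(a)\omega$. By Proposition 5.2 for $A^+$, every functional on $A_k^+$ has this form. The operator $\gamma(y\otimes x)$ vanishes in degrees above $k$, and on $A_k^+$ it is
$$
a\mapsto\varphi_x(a)\,\gamma_-(y)\omega .
$$
These maps span $\operatorname{Hom}(A_k^+,A^+)$. So if an endomorphism vanishes in degrees above $k$, we can subtract an element of $\operatorname{im}\gamma$ to make it vanish in degree $k$ as well. Doing this for $k=N,N-1,\dots,0$ proves surjectivity. ∎
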